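\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ad}{\mathcal A^d}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\vr}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
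\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Complex dimension in quasianalytic and definable sets]{Tameness of complex dimension\\ in quasianalytic and definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $X\subset\C^n$, let $\Ad(X)$ be the set of points through which $X$ contains a $d$-dimensional complex analytic germ. Suppose that $X$ is the zero set of a smooth function $\vr$ definable in a polynomially bounded o-minimal structure. We prove that $\Ad(X)$ is closed and is given by a semialgebraic condition on a finite jet of $\vr$. This fails in every other o-minimal structure, and for general compact semialgebraic sets. The closure of $\Ad(X)$, however, is definable for every set $X$ definable in any o-minimal structure.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The complex analytic germs lying in a real subset $X$ of $\C^n$ are a basic obstruction in the study of holomorphic and CR mappings. For $1\le d<n$, write $\Ad(X)$ for the set of $p\in X$ such that the germ $X_p$ contains a complex analytic germ of dimension $d$. For real analytic $X$ this set is well understood. After the work of Diederich and Forn\ae ss \cite{df}, closedness of $\mathcal A^1(X)$ was shown by D'Angelo \cite{da} and by Diederich and Mazzilli \cite{dm}. Adamus, Randriambololona and Shafikov \cite[Thm.\,1.1]{ars} proved that each $\Ad(X)$ is closed and semianalytic, and semialgebraic when $X$ is algebraic. All these proofs use the convergence of the Taylor series of a defining function.

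We determine how far the theorem of \cite{ars} extends in tame geometry. Throughout, $\RR$ is an o-minimal expansion of the real field (see \cite{vdd}), and \emph{definable} means definable in $\RR$ with parameters. Recall that $\RR$ is \emph{polynomially bounded} if every definable function on $(0,\infty)$ is $O(r^N)$ at infinity for some $N$.

\begin{theorem}\label{t:1}
Let $\RR$ be polynomially bounded, let $\vr$ be a real definable $C^\infty$ function on an open set $U\subset\C^n$, and let $X=\vr^{-1}(0)$. Then there are an integer $k$ and a closed semialgebraic set $\Sigma$ such that
\[
\Ad(X)=\{p\in U: j^k_p\vr\in\Sigma\},
\]
where $j^k_p\vr$ is the tuple of derivatives of $\vr$ at $p$ of order at most $k$. In particular, $\Ad(X)$ is closed in $X$ and definable.
\end{theorem}

For the globally subanalytic and the semialgebraic structures this contains \cite[Thm.\,1.1]{ars}. By \cite{rsw}, it also applies locally to sets defined by functions of a quasianalytic Denjoy--Carleman class closed under differentiation. No smoothness or pseudoconvexity of $X$ is assumed.

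Without any hypothesis on the structure or on the definable set, tameness persists outside a set of smaller dimension.

\begin{theorem}\label{t:2}
Let $\RR$ be arbitrary and let $X\subset\C^n$ be definable. There is a definable set $\GG\subset\Ad(X)$ such that $X\setminus\GG$ contains no complex analytic germ of dimension $d$. In particular $\GG\subset\Ad(X)\subset\overline\GG$, and the closure of $\Ad(X)$ is definable.
\end{theorem}

For semialgebraic sets this can be deduced from \cite{ars} by stratification. That argument does not reach subanalytic sets, whose strata have no analytic equations near their frontier. Applied to $X\subset\C^n\times\R^l\subset\C^{n+l}$, the theorem shows that in a definable family the members containing a $d$-dimensional complex germ form a definable subfamily, indexed by the projection of $\GG$.

The next result shows that the closure cannot be omitted in Theorem~\ref{t:2}, and that Theorem~\ref{t:1} characterizes the polynomially bounded structures.

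\begin{theorem}\label{t:3}
For all $1\le d<n$ there are a compact semialgebraic set $X\subset\C^n$ and a circle $S\subset X$ such that $S\cap\Ad(X)$ and $S\setminus\Ad(X)$ are both dense in $S$. Thus $\Ad(X)$ is neither closed nor definable in any o-minimal structure. The set $X$ is the zero set of a semialgebraic $C^k$ function for each finite $k$, and of a definable $C^\infty$ function whenever $\RR$ is not polynomially bounded.
\end{theorem}

\begin{remark}
The dimension of the smallest complex germ \emph{containing} $X_p$ behaves differently. It filters every semialgebraic set by semialgebraic subsets \cite{ar}.
\end{remark}

Theorem~\ref{t:1} follows from an explicit criterion. Let $\FF_p=\C[[z-p]]$, with maximal ideal $\mm$. The dimension of an ideal $I$ is that of $\FF_p/I$.

\begin{definition}
An ideal $I\subset\FF_p$ is \emph{null} (for $\vr$) if the Taylor series $\hat\vr_p\in\C[[z-p,\overline{z-p}]]$ lies in the ideal generated by $I$ and $\bar I$. A \emph{null flag of length $k$} at $p$ is a chain $I_0\supset\dots\supset I_k$ of null ideals with $\mm^{j+1}\subset I_j$ and $\dim_\C\FF_p/I_j\ge\binom{j+d}{d}$ for all $j$.
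\end{definition}

\begin{theorem}\label{t:4}
Let $\vr$, $U$ and $X$ be as in Theorem~\ref{t:1}.
\begin{itemize}
\item[(a)] Every null prime ideal of $\FF_p$ contains the ideal of a complex analytic germ $Y_p\subset X_p$.
\item[(b)] There is an integer $\kappa$ such that, for all $p\in U$, the following are equivalent:
\begin{itemize}
\item[(i)] $p\in\Ad(X)$;
\item[(ii)] $\FF_p$ has a null ideal of dimension at least $d$;
\item[(iii)] there is a null flag of length $\kappa$ at $p$.
\end{itemize}
\end{itemize}
\end{theorem}

For real analytic $\vr$, the passage from formal to convergent holomorphic solutions is due to Milman \cite{milman}, and a finite order version at a fixed point to Hickel and Rond \cite{hr}. At a point of infinite D'Angelo type, a smooth hypersurface contains a formal complex curve \cite{flz}, but possibly no convergent one (see \cite{fn}). This cannot happen in our setting.

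\begin{corollary}\label{c:type}
For $X$ as in Theorem~\ref{t:1}, the set of points of infinite D'Angelo type equals $\mathcal A^1(X)$.
\end{corollary}

The Segre varieties used in \cite{df,dm,ars} are not available here. Instead we adjoin finitely many holomorphic functions to a complex germ so that it lifts to a Levi-flat manifold (Section~\ref{s:lift}). This alone yields Theorem~\ref{t:2}. For a maximal formal variety, the Levi foliation of the lift has a regular singularity along almost every line, and this forces convergence (Sections~\ref{s:formal} and~\ref{s:conv}). The positive results are proved in Section~\ref{s:proofs}, and Theorem~\ref{t:3} in Section~\ref{s:ex}.

\section{Levi-flat lifts}\label{s:lift}

\subsection{A finiteness lemma}
We isolate the algebra of a holomorphic map at a generic point.

\begin{definition}\label{d:datum}
A \emph{differential datum} consists of a field $K\supset\Q(i)$ with an involution extending complex conjugation, derivations $D_1,\dots,D_d$ which commute with each other and with their conjugates $\bar D_j$, a $K$-vector space $\Omega$ with a conjugation, a derivation $\dd:K\to\Omega$ commuting with conjugation, and a tuple $\gamma\in C^n$, where
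\[
C=\{f\in K:\bar D_1f=\dots=\bar D_df=0\}.
\]
We require that:
\begin{itemize}
\item[(a)] the components of all $\dd D^\alpha\gamma$ and their conjugates span $\Omega$;
\item[(b)] for each $D\in\{D_j,\bar D_j\}$, the rule $\dd h\mapsto Dh$ defines a linear form on $\Omega$, and $D(f\,\dd h)=Df\,\dd h+f\,\dd Dh$ defines an additive operator on $\Omega$;
\item[(c)] the matrix $(D_j\gamma_l)$ has rank $d$.
\end{itemize}
\end{definition}

Thus $\Omega$ is a finitely generated module over the left Noetherian ring $K[D,\bar D]$ of differential operators. Let $L_C$ and $L$ be the spans of $\dd C$ over $C$ and over $K$. Since $D_jC\subset C$, the spaces $L$, $\bar L$ and
\[
W=L\cap\bar L
\]
are submodules, and $\Omega=L+\bar L$.

For $N\ge n$, let $w$ be the coordinates on $\C^N$ and let $\pi:\C^N\to\C^n$ be the projection onto the first $n$ of them. Given polynomial holomorphic $1$-forms $\omega_a$ on $\C^N$, consider the following condition, in which brackets denote linear span:
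\begin{equation}\label{e:star}
\begin{gathered}
\text{the $\omega_a$ form a basis of }\langle\dd w\rangle\cap\langle\dd\bar w\rangle,\\
\text{and $\dd w_1,\dots,\dd w_n$ have rank at least $d$ modulo }\langle\dd\bar w\rangle.
\end{gathered}
\end{equation}
It makes sense in $\Omega$, once a tuple in $K^N$ is substituted for $w$. It also makes sense in a complexified cotangent space of a real submanifold of $\C^N$.

\begin{lemma}\label{l:alg}
For every differential datum:
\begin{enumerate}
\item $L=K\otimes_CL_C$, and a subspace of $L$ stable under all $\bar D_j$ is spanned by elements of $L_C$;
\item $W$ is finite-dimensional;
\item there are $\Gamma=(\gamma,\zeta)\in C^N$ and forms $\omega_a$ such that \eqref{e:star} holds in $\Omega$ for $w=\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\bar D_j$ kill $L_C$. Fix a $C$-basis of $L_C$. In a shortest $K$-linear relation among its elements, normalize one coefficient to $1$. Applying the $\bar D_j$ shows that all coefficients lie in $C$, which is impossible. In the same way, the elements of minimal support in a stable subspace are proportional to elements of $L_C$, and they span that subspace.

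(2) By Noetherianity, $W$ is a finitely generated module. Each element of $L$ lies in the span of finitely many $\dd c$ with $c\in C$, so it generates a finite-dimensional $K[\bar D]$-module. Likewise each element of $\bar L$ generates a finite-dimensional $K[D]$-module. Hence, for $\omega\in W$, the space $K[\bar D]\omega\subset W$ is finite-dimensional, and so is $K[D]K[\bar D]\omega=K[D,\bar D]\omega$.

(3) By (1) and (2), $W$ has a finite basis of elements $\omega_a=\sum_b c_{ab}\,\dd c'_{ab}$ with $c_{ab},c'_{ab}\in C$. Put in $\zeta$ all the $c_{ab},c'_{ab}$, and enough further elements of $C$ to have $W\subset\langle\dd\bar\Gamma\rangle$. This gives the first half of \eqref{e:star}. The second follows from (c), because the linear forms $\dd h\mapsto D_jh$ vanish on $\bar L$.
\end{proof}

Adjoining the coefficients of the $\omega_a$ as new coordinates is a variant of Webster's lift of a hypersurface by its complex tangent spaces \cite{w1}.

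\begin{lemma}\label{l:levi}
Let $M\subset\C^N$ be a real $C^3$ submanifold on which \eqref{e:star} holds at every point. If $\pi(M)\subset X$, then $\pi(M)\subset\Ad(X)$.
\end{lemma}

\begin{proof}
The annihilators of $\langle\dd\bar w\rangle$ and $\langle\dd w\rangle$ are $T^{1,0}M$ and $T^{0,1}M$. So the common kernel of the $\omega_a$ is $T^{1,0}M\oplus T^{0,1}M$, and it has constant rank. Let $Z,Z'$ be sections of $T^{1,0}M$. Then $[Z,Z']$ is of type $(1,0)$, and $\omega_a([Z,\bar Z'])=-\dd\omega_a(Z,\bar Z')=0$ because $\dd\omega_a$ is of type $(2,0)$. By the Frobenius theorem, $TM\cap iTM$ is integrable. Its leaves are complex submanifolds, on which $\pi$ has rank at least $d$. Hence each point of $M$ lies on a $d$-dimensional complex submanifold of $M$ on which $\pi$ is an embedding.
\end{proof}

\subsection{The datum of a formal map}\label{ss:formal}
Let $\vr$ be a real smooth function on $U$. Let $Q$ be the $\Q(i)$-algebra of functions on $U$ generated by $z,\bar z$, by $\vr$ and by all its derivatives. Let $Q_N$ be the algebra of functions on $U\times\C^{N-n}$ generated by $Q$, $w$ and $\bar w$.

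Let $R$ be $\R$ or an ultrapower of $\R$, let $\KK=R[i]$, and let $p$ be a point of the extension of $U$ to $\KK^n$. Take $\gamma\in\KK[[x]]^n$, $x=(x_1,\dots,x_d)$, with $\gamma(0)=p$ and with Jacobian matrix of rank $d$ over $\Frac\KK[[x]]$. For $f\in Q$, substitution in the Taylor series of $f$ at $p$ defines $f(\gamma)\in\KK[[x,\bar x]]$. Let $K$ be the countable field generated by these series, the derivatives of $\gamma$ and their conjugates. Put $D_j=\partial/\partial x_j$. Then $C\subset\Frac\KK[[x]]$.

Let $\Omega$ be the quotient of the K\"ahler differentials of $K/\Q$ by the span of the elements
\[
r_f=\dd(f(\gamma))-\sum\nolimits_l f_l(\gamma)\,\dd\gamma_l,\qquad f\in Q.
\]
Here $l$ runs over the holomorphic and the antiholomorphic variables, and $f_l$ is the corresponding partial derivative. Since $Dr_f=\sum_l(D\gamma_l)r_{f_l}$, this is a differential datum.

A derivation of $K$ factors through $\dd$ exactly when it obeys the chain rule for all $f\in Q$. We call such derivations \emph{admissible}. They are closed under brackets. If $E_1,\dots,E_m$ are commuting admissible derivations, then $T=\exp(\sum\eta_lE_l):K\to K[[\eta]]$ is a ring homomorphism. For $\Gamma=(\gamma,\zeta)\in K^N$, the iterated chain rule gives
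\begin{equation}\label{e:taylor}
T(f(\Gamma))=f(T\Gamma,T\bar\Gamma),\qquad f\in Q_N,
\end{equation}
where the right side is the Taylor expansion about $(\Gamma,\bar\Gamma)$.

\begin{lemma}\label{l:rel}
Let $\PP=\{f\in Q_N:f(\Gamma)=0\}$. The space of linear relations among the components of $(\dd\Gamma,\dd\bar\Gamma)$ is spanned by the gradients $\nabla f(\Gamma)$ of the real $f\in\PP$.
\end{lemma}

\begin{proof}
The gradients are relations, and $\PP$ is stable under conjugation. Suppose that $v\in K^{2N}$ annihilates all of them. Then $f(\Gamma)\mapsto\nabla f(\Gamma)\cdot v$ is a well defined derivation from a subring of $K$ to $K$. In characteristic zero it extends to $K$. The extension is admissible, so it gives a linear form on $\Omega$ with values $v$ on $(\dd\Gamma,\dd\bar\Gamma)$. Hence $v$ annihilates every relation.
\end{proof}

\section{Null ideals and formal solutions}\label{s:formal}

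Call a linear form on $\FF_p$ \emph{continuous} if it kills a power of $\mm$. The ring $\FF_p$ is the full dual of the space of continuous forms, so $V^{\perp\perp}=V$ for every subspace $V$ of that space. For ideals, $I^{\perp\perp}=I$ by Krull's theorem. Reducing modulo powers of $\mm$ and $\bar\mm$, one sees that $I$ is null if and only if $I^\perp$ is isotropic for the Hermitian form $(\lambda,\mu)\mapsto(\lambda\otimes\bar\mu)(\hat\vr_p)$.

\begin{remark}\label{r:facts}
We collect the facts about formal series that we need. The first two hold over $\KK$ as well.

(1) If $V$ is isotropic and $V^\perp$ is an ideal, then $V^\perp$ is null. Hence the intersection of a decreasing sequence of null ideals is null. Also, for a holomorphic map germ $\Psi$, the preimage under $\Psi^*$ of an ideal null for $\vr\circ\Psi$ is null for $\vr$. An ideal containing a null ideal is clearly null.

(2) Let $\pp\subset\FF_0$ be a prime of dimension $d$. In generic linear coordinates $z=(x,y)$, the ring $\FF_0/\pp$ is finite over $\C[[x]]$. Let $P_l\in\C[[x]][y_l]$ be the minimal polynomial of $y_l$. Under the substitution
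\[
\Phi(x)=x_1^k\cdot(1,x_2,\dots,x_d)
\]
the discriminant of each $P_l$ becomes a power of $x_1$ times a unit. By the Abhyankar--Jung theorem (see \cite{pr}), all $P_l(\Phi(x),y_l)$ split over $\C[[x]]$ for a suitable $k$. By extending $\Phi^*$ to $\Frac(\FF_0/\pp)$, we see that each root is the $l$-th component of a tuple $g$ with $g(0)=0$ and $\ker(\Phi,g)^*=\pp$.

(3) If $a\in\C[[x]]$ and $a(tu)\in\C\{t\}$ for all $u$ in a non-meagre set, then $a$ converges. Indeed, by Baire's theorem the homogeneous parts satisfy $|a_j|\le c^{j+1}$ on some ball, with centre $u_0$ and radius $\ve$. Since $a_j(u)$ is the coefficient of $t^j$ in $a_j(u_0+tu)$, the same bound holds for $|u|<\ve$.

(4) A prime ideal of $\C\{z\}$ generates a prime ideal of $\C[[z]]$ (see \cite[Ch.\,III]{tou}).
\end{remark}

In the rest of this section and in the next, $\RR$ is polynomially bounded. Let $B\subset\R^k$ be a closed box. A function of $(r,s)$ on a subset of $(0,\ve)\times B$ is \emph{flat} if it is $O(r^N)$ as $r\to0$ for every $N$, uniformly in $s$. By polynomial boundedness, \emph{a flat definable function vanishes for small $r$}.

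The next lemma realizes formal solutions of a generically nondegenerate system. For a single equation, a stronger result was proved by Belotto da Silva, Biborski and Bierstone \cite{bbb} using resolution of singularities.

\begin{lemma}\label{l:real}
Let $H(r,s)\in\R^q$ be smooth near $\{0\}\times B$, and assume that its Taylor polynomials $H_N$ in $r$ are definable on $B$. Let $F(r,s,y)\in\R^q$ be definable and smooth near the graph of $H|_{\{0\}\times B}$. Suppose that $F(r,s,H)$ is flat and that $\det F_y(r,s,H)=r^j\delta(r,s)$, where $\delta$ is smooth and $\delta(0,\cdot)$ is analytic and not identically zero on $B$. Then, for some $\ve>0$, there is a definable $C^3$ map $h$ on $(0,\ve)\times\operatorname{int}B$ such that $h-H$ and its derivatives of order at most $3$ are flat.
\end{lemma}

\begin{proof}
We shrink $\ve$ freely. An \emph{arc} is a continuous definable map $r\mapsto(r,s(r))$, given for small $r>0$. An open definable set containing an arc contains its $r^a$-neighbourhood for some $a$. If $h$ is definable and $h-H$ is flat along every arc in the domain of $h$, then $h-H$ is flat. Otherwise one of the definable sets $\{|h-H_N|>r^N\}$ would have points with arbitrarily small $r$, and so would contain an arc.

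\emph{Existence on a dense set.} The zeros of $F(r,s,\cdot)$ at which $\det F_y\ne0$ are isolated. Decompose $(0,\ve)\times B$ into cells over $(0,\ve)$ so that, on each open cell $V$, these zeros are given by continuous definable maps $h_1,\dots,h_\nu$ with disjoint graphs.

We claim that $\min_l|h_l-H|$ is flat on $V$, and in particular that $\nu>0$. If not, one of the open sets $\{\min_l|h_l-H_N|>r^N\}$ contains the $r^a$-neighbourhood of an arc. Some directional derivative $\partial_e^b\delta$, with $b\ge0$, is nonzero at the limit point of the arc. Taking the $b$-th finite difference in the direction $e$ with step $r^{a+1}$, we find for each small $r$ a point $(r,s)$ of this neighbourhood with $|\delta(r,s)|\ge c\,r^{b(a+1)}$. At these points $F_y(r,s,H)^{-1}$ is bounded by a fixed power of $1/r$, while $F(r,s,H)$ is flat. Newton's method gives a nondegenerate zero within $O(r^{N+1})$ of $H$, a contradiction.

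The cell $V$ is definably homeomorphic, over $(0,\ve)$, to the product of $(0,\ve)$ with an open cube. So any two arcs in $V$ are joined by a definable family of compact paths, one in each fibre $V_r$. Along these paths $|h_l-h_{l'}|\ge r^{a'}$ for $l\ne l'$ and some $a'$. By connectedness, the index of the zero nearest to $H$ is constant on the union of the paths with $r$ small. Thus a single $h_l-H$ is flat along all arcs in $V$, and hence on $V$. This defines $h$ on a dense open set.

\emph{Regularity.} The upper and lower limits of a component of $h$ at $(r,s)$ differ by a flat definable function. So $h$ extends continuously. It is $C^2$ on a dense open definable set. For an arc in that set, the second derivatives of $h$ are $O(r^{-a})$ on an $r^a$-neighbourhood of the arc, for some $a$. Difference quotients with step $r^N$, for large $N$, show that the first derivatives of $h-H$ are flat along the arc. Hence they are flat on the whole open set, and the first derivatives of $h$ extend continuously as before. A dense set of lines parallel to each axis meets the exceptional set in finitely many points, so $h$ is $C^1$. Now repeat the argument with the derivatives of $h$ and $H$.
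\end{proof}

\section{Convergence of formal varieties}\label{s:conv}

Let $\vr$ and $X$ be as in Theorem~\ref{t:1}, with $0\in X$. Write $z=(x,y)\in\C^d\times\C^e$.

\begin{proposition}\label{p:graph}
Let $g\in\C[[x]]^e$ with $g(0)=0$. Suppose that the ideal $(y-g(x))$ is minimal among the null primes of $\FF_0$. Then $g$ converges. Moreover, every nonempty open subset of $\C^d$ contains a nonempty open set $V$ such that, for some $\ve>0$, we have $(tu,g(tu))\in X$ whenever $u\in V$ and $|t|<\ve$.
\end{proposition}

\begin{proof}
By Remark~\ref{r:facts}(3) and Baire's theorem, it suffices to prove the following for all $u$ in a residual set: $g(tu)$ converges, and $(tu,g(tu))\in X$ for small $t$. We use the datum of $\gamma=(x,g)$ from Section~\ref{ss:formal}. Note that $\vr(\gamma)=0$.

\smallskip
\emph{Step 1. The space $\Omega$ has a basis $(\dd x,\dd\bar x,\dd\zeta)$ with $\zeta\in C^m$, $m\ge0$.}

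The space $W'=W+\langle\dd x\rangle$ is a submodule of $L$. Suppose that $\dd g_l\notin W'$ for some $l$. By Lemma~\ref{l:alg}(1), there is a linear form on $L$ which kills $W'$, sends $\dd g_l$ to $1$, and maps $L_C$ to $C$. Since $L\cap\bar L\subset W'$, it extends to $\Omega$ by zero on $\bar L$. We obtain an admissible derivation $E$ with
\[
EC\subset C,\qquad E\bar C=0,\qquad Ex=0,\qquad Eg_l=1.
\]
The bracket $[E,\bar E]$ is admissible and kills $C$ and $\bar C$, so it is zero. Put $g_s=\exp(sE)g\in C[[s]]^e$, and define a homomorphism $\Lambda:\FF_0\to(\Frac\C[[x]])[[s]]$ by
\[
\Lambda f=\sum_\beta\frac{1}{\beta!}\,\partial_y^\beta f(x,g)\,(g_s-g)^\beta=\sum_j(\Lambda_jf)\,s^j.
\]
For suitable nonzero $a_j\in\C[[x]]$, the map $a_j\Lambda_j:\FF_0\to\C[[x]]$ is a differential operator followed by restriction to $y=g$. Applying \eqref{e:taylor} to $\exp(sE+\bar s\bar E)$ and $\vr$ gives $(a_j\Lambda_j\otimes\overline{a_k\Lambda_k})\hat\vr_0=0$ for all $j,k$. So the forms $\lambda\circ a_j\Lambda_j$, with $\lambda$ continuous on $\C[[x]]$, span an isotropic space. Its annihilator $\ker\Lambda$ is therefore a null prime. It is contained in $(y-g)$ and does not contain $y_l-g_l$. This contradicts minimality.

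Hence $W'$ contains $\dd\gamma$, and with it all $\dd D^\alpha\gamma$. Thus $\Omega=W+\langle\dd x,\dd\bar x\rangle$ is finite-dimensional and equals $L+\langle\dd\bar x\rangle$. The forms $\dd x,\dd\bar x$ are independent by Definition~\ref{d:datum}(b), and Step 1 follows.

\smallskip
\emph{Step 2. A formal Levi-flat manifold along $\gamma$.}

The dual basis consists of admissible derivations $\partial_j,\bar D_j,E_l$. Their brackets kill $x,\bar x,\zeta$, so they commute. In particular $E_lC\subset C$. The homomorphism $T=\exp(\sum\eta_lE_l)$ fixes $x$ and $\bar x$, sends $\zeta$ to $\zeta+\eta$, and maps $C$ into $C[[\eta]]$.

Let $\theta=\sum x_jD_j$ and $\bar\theta$ act on $K[[\eta]]$ coefficientwise, and put
\[
\Theta=\theta+\sum\nolimits_l(T\theta\zeta_l-\theta\zeta_l)\,\partial_{\eta_l}.
\]
The coefficients in the sum lie in $C[[\eta]]$ and have no constant term. The derivation $\theta-\sum(\theta\zeta_l)E_l=\sum x_j\partial_j$ commutes with $T$, and $TE_l=E_lT=\partial_{\eta_l}T$. Therefore
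\begin{equation}\label{e:Theta}
\Theta T=T\theta,\qquad[\Theta,\bar\theta]=0.
\end{equation}

\smallskip
\emph{Step 3. Restriction to a line.}

Put $\OO=\C[[t,\bar t]]$ and $\OO'=\OO[1/t\bar t]$. The field $K$ is the fraction field of a countable subring of $\C[[x,\bar x]]$. So for $u$ in a residual set, the substitution $x=tu$, $\bar x=\bar t\bar u$ embeds $K$ in $\Frac\OO$. Fix such a $u$. Now $\theta=t\partial_t$, $\bar\theta=\bar t\partial_{\bar t}$ and $C\subset\C((t))$.

We claim that $Tf\in\OO'[[\eta]]$ for $f\in\bar C$. We have $\Theta Tf=0$. So the coefficients of $Tf$ up to any given degree satisfy a first order linear differential system in $t$ with coefficients in $\C((t))$. Suppose that a prime $\varpi$ of $\OO$, not associated with $t$ or $\bar t$, occurs in their denominators. Comparing orders at $\bar t=0$ shows that $\varpi\nmid\partial_t\varpi$. Thus $\theta$ raises the maximal order of the pole along $\varpi$, which the system forbids. This proves the claim.

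Write $T\bar\zeta=\bar\zeta+A\eta+\cdots$. Then $\dd\bar\zeta\equiv A\,\dd\zeta$ modulo $\langle\dd x,\dd\bar x\rangle$, so $\bar AA=1$. The linear part of $\Theta T\bar\zeta=0$ reads $\theta A+AB=0$, for a matrix $B$ over $\C((t))$. Expand $A=\sum A_j(t)\bar t^j$. The rows of the $A_j$ solve the same equation, and they span $\C((t))^m$ because $A$ is invertible. Choose $m$ independent ones to form a matrix $G(t)$. Then $G'=AG^{-1}$ depends only on $\bar t$.

Put $S=\bar GG'$. The relation $\bar AA=1$ becomes $S=\bar S^{-1}$. The left side depends only on $\bar t$ and the right side only on $t$, so $S$ is constant. For generic $\lambda\in\C$, the matrix $P=\lambda S+\bar\lambda$ is invertible and $\bar PS=P$. Replacing $G$ by $PG$, we obtain
\begin{equation}\label{e:A}
A=\bar G^{-1}G,\qquad G\in GL_m\bigl(\C((t))\bigr).
\end{equation}

\smallskip
\emph{Step 4. Real coordinates.}

Choose a Laurent polynomial matrix $G_0(t)$ with $G_0G^{-1}\equiv1\bmod t^2$. Define $c,\sigma\in\OO'[[\eta]]^m$ by
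\[
G_0\eta=c+i\sigma,\qquad\bar G_0(T\bar\zeta-\bar\zeta)=c-i\sigma.
\]
By \eqref{e:A}, the linear part of $c$ is $\frac12(G_0G^{-1}+\overline{G_0G^{-1}})G\eta$, which is invertible over $\OO'$. So $\OO'[[\eta]]=\OO'[[c]]$. Again by \eqref{e:A}, the linear part of $\sigma$, as a series in $c$, has entries in $(t,\bar t)^2\OO$. From now on we treat $c$ as a real variable.

Apply Lemma~\ref{l:rel} to $\Gamma=(x,g,\zeta)$. By Step 1, the relations have a basis of gradients of $2e+m$ real elements of $\PP$. Let $f$ be the tuple of these elements. By \eqref{e:taylor}, $(y,\bar y,\sigma)=(Tg,T\bar g,\sigma)$ solves the square system
\begin{equation}\label{e:sys}
f\bigl(tu,\;y,\;\zeta+G_0^{-1}(c+i\sigma)\bigr)=0.
\end{equation}
Multiply it by a power of $t\bar t$, so that its Taylor coefficients about $y=g$, $c=\sigma=0$ lie in $\OO$. This is possible because $f$ is polynomial in its last argument. Let $J\in\OO$ be its Jacobian with respect to $(y,\bar y,\sigma)$ at that point. The solutions of the linearized system are spanned by the vectors $(E_l\Gamma,E_l\bar\Gamma)$, and the linear part of $c$ is injective on their span. Hence $J\ne0$. By uniqueness of the formal solution, $\sigma$ is real and $T\bar g=\overline{Tg}$.

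We bound the poles by Tougeron's substitution \cite[Ch.\,III]{tou}. Put $c=J^2c'$, and write each increment of the unknowns as $J$ times a new unknown. After multiplication by the adjugate Jacobian matrix and division by $J^2$, the system can be solved over $\OO[[c']]$. So, for $\beta\ne0$, the coefficients of $c^\beta$ in $Tg$ and $\sigma$ lie in $J^{-2|\beta|}\OO$. They also lie in $\OO'$, and $\OO$ is factorial. Hence they lie in $(t\bar t)^{-a|\beta|}\OO$, for an integer $a\ge0$ independent of $\beta$.

Put $\ell=4a+2$. Choose a Laurent polynomial vector $\zeta_0(t)$ such that $\xi=G_0(\zeta-\zeta_0)$ is divisible by $t^{\ell+2}$, and let
\[
\chi=G_0(T\zeta-\zeta_0)=\xi+c+i\sigma,\qquad\text{so that}\quad\bar\chi=\bar G_0(T\bar\zeta-\bar\zeta_0).
\]
In the coordinates $(t,\bar t,c)$, the derivation $\bar\theta$ is the unique vector field of the form $\bar t\partial_{\bar t}+(\cdots)\partial_c$ which kills $\chi$. It also kills $Tg$. By \eqref{e:Theta}, $\Theta$ kills $\bar\chi$, so $\Theta$ is the conjugate vector field, and the two commute.

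Now substitute $t=re^{i\phi}$ and $c=r^\ell v-\re\xi$, with $v\in\R^m$. By the bound on the poles and the form of the linear part of $\sigma$, we get
\[
Tg=\hat y,\qquad\chi=r^\ell(v+ir^2\hat\psi),
\]
where $\hat y$ and $\hat\psi$ are power series in $r$ with coefficients polynomial in $e^{\pm i\phi}$ and $v$. Here $\hat\psi$ is real and $\hat y=O(r)$. For a real function or series $\psi(r,\phi,v)$, the vector field $\bar t\partial_{\bar t}+b\cdot\partial_v$ which kills $r^\ell(v+ir^2\psi)$ is
\begin{equation}\label{e:Z}
Z_\psi=\tfrac12(r\partial_r+i\partial_\phi)+b\cdot\partial_v,\qquad b=-\tfrac\ell2v+r^2b_1,
\end{equation}
where $b_1$ is a rational function, regular at $r=0$, of $r$, $v$, $\psi$ and the first derivatives of $\psi$. The relations of the previous paragraph, cleared of denominators, are polynomial in $\chi,\bar\chi,Tg$ and their derivatives. So they persist under the substitution:
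\begin{equation}\label{e:ids}
\vr(tu,\hat y)=0,\qquad Z_{\hat\psi}\,\hat y=0,\qquad[Z_{\hat\psi},\bar Z_{\hat\psi}]=0,
\end{equation}
the first identity coming from \eqref{e:taylor}. The locus $c=0$ is $v=\hat v:=r^{-\ell}\re\xi=O(r^2)$. On it $\hat y=g(tu)$ and $\chi=\xi(t)$. The latter gives $\bar t\partial_{\bar t}\hat v=b(r,\phi,\hat v)$.

\smallskip
\emph{Step 5. Integration.}

The pair $(\hat y,\hat\psi)$ is a formal solution of
\[
r^j f\bigl(tu,\;y,\;\zeta_0+G_0^{-1}r^\ell(v+ir^2\psi)\bigr)=0.
\]
For large $j$ this system is smooth at $r=0$, and it is definable in rational charts of the circle. Its Jacobian in $(y,\psi)$ along the solution is a nonzero series in $r$, since at $v=\hat v$ it is a nonzero multiple of $J$. The coefficients of that series are analytic in $(\phi,v)$. Apply Lemma~\ref{l:real} to a smooth map with expansion $(\hat y,\hat\psi)$, given by Borel's theorem, over finitely many overlapping arcs of the circle. The resulting maps agree on overlaps for small $r$, because their differences are flat and definable. We obtain definable $C^3$ maps $y,\psi$ on $\{0<|t|<\ve,\ |v|<1\}$, which have the expansions $\hat y,\hat\psi$ together with their derivatives. The left sides of \eqref{e:ids}, formed with $y$ and $\psi$, are flat and definable. So \eqref{e:ids} holds exactly for $y$ and $\psi$ when $r$ is small.

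Let $b,b_1$ be formed with this $\psi$. For small $r$, the equation
\begin{equation}\label{e:int}
v(r,\phi)=2r^2\int_0^1s^{\ell+1}\re b_1\bigl(sr,\phi,v(sr,\phi)\bigr)\,ds
\end{equation}
is a fixed point equation for a contraction in the supremum norm. Its solution is periodic in $\phi$ and of class $C^1$, with $v$ and $\partial_\phi v$ of size $O(r^2)$. By \eqref{e:Z} it satisfies $r\partial_rv=2\re b$. The real and imaginary parts of $Z_\psi$ commute, so the defect $\Delta=\partial_\phi v-2\im b$ satisfies
\[
r\partial_r\Delta=2(\re\partial_vb)\Delta=(-\ell+O(r^2))\Delta.
\]
Since $\Delta$ is bounded as $r\to0$, it vanishes. Thus $Z_\psi$ is tangent to the graph of $v$. Therefore $t\mapsto y(t,v(t))$ is bounded and holomorphic on a punctured disc, and $(tu,y(t,v(t)))\in X$.

Finally, the truncations of $\hat v$ solve \eqref{e:int} up to errors of arbitrarily high order in $r$. The contraction estimate on $(0,r]$ shows that $v$ has the asymptotic expansion $\hat v$. So the holomorphic function $y(t,v(t))$ has Taylor series $g(tu)$ at $0$, as required.
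\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:2}}
Suppose that no such $\GG$ exists. Let $\YY$ be the space of germs, at points $x\in\C^d$, of holomorphic immersions with values in $X$. With the sheaf topology it is locally homeomorphic to $\C^d$, and evaluation is a holomorphic map $\gamma:\YY\to\C^n$. For definable $\GG\subset\Ad(X)$, the germs with values in $X\setminus\GG$ form a nonempty open set $\YY_\GG$. Since $\YY_\GG\cap\YY_{\GG'}=\YY_{\GG\cup\GG'}$, some maximal filter $\UU$ of nonempty open sets contains all $\YY_\GG$. We say that a property holds \emph{almost everywhere} if it holds on a member of $\UU$.

For each open set $O\subset\YY$, either $O$ or the interior of its complement belongs to $\UU$. Definable sets are Boolean combinations of open sets, and the jets $j^k\gamma$ are continuous. So every definable condition on $j^k\gamma$ either holds almost everywhere or fails almost everywhere. Consequently the functions $f(j^k\gamma)$, with $f$ complex valued and definable, form a field $K$ modulo equality almost everywhere.

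Call a tuple $a$ of real elements of $K$ \emph{free} if every definable set containing it (almost everywhere) has nonempty interior. Then $a$ lies in the interior of each such set, and every definable function is $C^3$ on an open definable set containing $a$. Among the real and imaginary parts of the components of all $\partial^\alpha\gamma$, choose a maximal set $\mathcal B$ whose finite subsets are free. If $c$ is any other such part, then some $(a,c)$, with $a$ a tuple from $\mathcal B$, lies in a non-open cell with open base. That cell is a graph. Hence every element of $K$ has the form $f(a)$, with $f$ definable and $a$ from $\mathcal B$.

It follows that $\partial/\partial x_j$ and $\partial/\partial\bar x_j$ act on $K$ as commuting derivations. (They are compatible with definable functions in the sense of \cite{fk}.) Let $\Omega$ be the $K$-vector space with basis $\dd b$, $b\in\mathcal B$, and put $\dd(f(a))=\sum f_l(a)\,\dd a_l$. This is well defined because $a$ is free. Define $D(f\,\dd b)=Df\,\dd b+f\,\dd Db$ for $b\in\mathcal B$. Symmetry of second derivatives gives $D\dd=\dd D$ on $K$. We have constructed a differential datum.

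Take $\Gamma$ and $\omega_a$ from Lemma~\ref{l:alg}(3), and write $\Gamma=h(a)$ with $h$ definable and $a$ from $\mathcal B$. Condition \eqref{e:star} is expressed by the ranks of finitely many matrices. So there is an open definable set $O$ containing $a$ on which $h$ is $C^3$ of constant rank, $\pi\circ h$ takes values in $X$, and \eqref{e:star} holds for the forms pulled back by $h$. Locally, $h$ is a submersion onto a manifold satisfying the hypotheses of Lemma~\ref{l:levi}. Therefore $\GG=\pi(h(O))$ is a definable subset of $\Ad(X)$. But $\gamma\in\GG$ almost everywhere, contrary to $\YY_\GG\in\UU$. \qed

\subsection{Proof of Theorem~\ref{t:4}(a)}
We use descending induction on the dimension $d$ of the null prime $\pp$, for all points at once. If $d=n$, then $\hat\vr_p=0$, and $\vr$ vanishes near $p$. The case $d=0$ is trivial. Otherwise, by induction, we may assume that $\pp$ is minimal among null primes. Let $p=0$.

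Take $P_l$, $\Phi$ and any of the tuples $g$ from Remark~\ref{r:facts}(2). The ideal $(y-g)$ is null for $\vr(\Phi(x),y)$. Let $\mathfrak q\subset(y-g)$ be a null prime for this function. Its preimage under $f\mapsto f(\Phi(x),y)$ is a null prime contained in $\pp$, so it equals $\pp$. Then $\mathfrak q$ contains all $P_l(\Phi(x),y_l)$, has dimension at most $d$, and equals $(y-g)$.

Proposition~\ref{p:graph} now shows that every such $g$ converges. So the $P_l(\Phi(x),y_l)$ have convergent coefficients, and by Remark~\ref{r:facts}(3) so do the $P_l$. Since $\pp$ is a minimal prime over the $P_l$, Remark~\ref{r:facts}(4) shows that $\pp$ is generated by the ideal of an irreducible analytic germ. Choose a representative $Y\subset U$ with connected regular locus $Y^{\mathrm{reg}}$.

It remains to show that $Y\subset X$. Let $Y'$ be the closure in $Y^{\mathrm{reg}}$ of the relative interior of $X\cap Y^{\mathrm{reg}}$. It is nonempty, by the last assertion of Proposition~\ref{p:graph} and because $(\Phi,g)$ is an immersion off $x_1=0$. Suppose that $Y'\ne Y^{\mathrm{reg}}$. Then, in some chart of $Y^{\mathrm{reg}}$ given by a linear projection, there is an open ball disjoint from $Y'$ whose boundary contains a point $q\in Y'$. All derivatives of $\vr|_Y$ vanish at $q$, so the ideal of $Y_q$ generates a null prime of $\FF_q$.

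If this prime is not minimal, then $Y_q\subset X_q$ by induction. If it is minimal, apply Proposition~\ref{p:graph} at $q$ to the open set of directions pointing into the ball. In both cases the ball meets $Y'$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:4}(b)}
Let $X_k$ be the set of points of $U$ with a null flag of length $k$. The chains of ideals satisfying all the conditions except nullity form a compact algebraic subset of a finite union of flag manifolds. Nullity is a closed semialgebraic condition on the chain and on $j^{2k}_p\vr$. Hence
\begin{equation}\label{e:Xk}
X_k=\{p\in U:j^{2k}_p\vr\in\Sigma_k\}
\end{equation}
for a closed semialgebraic set $\Sigma_k$ depending only on $n,d,k$.

At a point of a $d$-dimensional complex manifold in $X$, with ideal $I$, the ideals $I+\mm^{j+1}$ form a null flag. As $X_k$ is closed, $\Ad(X)\subset X_k$. If $p\in\bigcap X_k$, compactness gives an infinite null flag at $p$. Its intersection is a null ideal with Hilbert--Samuel function at least $\binom{j+d}d$, so (ii) holds. By part (a), (ii) implies (i). Thus (i) and (ii) are equivalent, and $\Ad(X)=\bigcap X_k$ is closed in $U$. By Theorem~\ref{t:2}, the open set $U'=U\setminus\Ad(X)$ is definable.

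It remains to prove that some $X_k$ misses $U'$. Suppose that $p_k\in X_k\cap U'$ for all $k$. As in \cite{hr}, we pass to an ultrapower. Let $R$ be a nonprincipal ultrapower of $\RR$, let $\KK=R[i]$, and let $p$ be the class of $(p_k)$. The flags at the $p_k$ give an infinite null flag in $\KK[[z-p]]$, and hence a null prime of dimension $d$. Remark~\ref{r:facts}(2) yields $\gamma\in\KK[[x]]^n$ of rank $d$ with $\gamma(0)=p$ and $\vr(\gamma)=0$. Take $\Gamma,\omega_a$ from Lemma~\ref{l:alg}(3) for its datum, and let $\PP$ be as in Lemma~\ref{l:rel}.

Choose real $f_1,\dots,f_q\in\PP$ whose gradients at $\Gamma$ are a basis of the relations. Choose a maximal minor $J\notin\PP$ of their Jacobian matrix in real coordinates. Consider the definable manifold
\[
M=\{f_1=\dots=f_q=0,\ J\ne0\}\subset U\times\C^{N-n}.
\]
Cramer's rule gives vector fields $V_j$, with coefficients in $Q_N$, which kill the $f_l$ and span $TM$. For $h\in\PP$, the gradient $\nabla h(\Gamma)$ is a combination of the $\nabla f_l(\Gamma)$. Hence $V_j\PP\subset\PP$.

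Condition \eqref{e:star}, both in $\Omega$ and at points of $M$, is expressed by the ranks of the same matrices with entries in $Q_N$. So there are a finite set $\mathcal H\subset\PP$, containing $\vr$ and the $f_l$, and a multiple $h_0\notin\PP$ of $J$, such that \eqref{e:star} holds at every point where $\mathcal H$ vanishes and $h_0$ does not.

We now use Miller's uniform bound \cite{mi2}: in a polynomially bounded structure, for each definable family of functions there is $\nu$ such that a member whose derivatives of order at most $\nu$ vanish at a point vanishes near that point. Choose $\nu$ for the restrictions to $M$ of the elements of $\mathcal H$. Let $h_1\in\PP$ be the sum of all $|V_{j_1}\cdots V_{j_s}h|^2$ with $h\in\mathcal H$ and $0\le s\le\nu$. If $h_1(w)=0$ and $h_0(w)\ne0$, then $w\in M$ and $\mathcal H$ vanishes on $M$ near $w$. Lemma~\ref{l:levi} then gives $\pi(w)\in\Ad(X)$. Therefore $h_1$ is positive on the compact sets
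\[
S_\ve=\{w:\ |w|\le1/\ve,\ \ \dist(\pi(w),\C^n\setminus U')\ge\ve,\ \ |h_0(w)|\ge\ve\}.
\]
By polynomial boundedness, there is an integer $a$ with $h_1\ge\ve^a$ on $S_\ve$ for all small $\ve$. This remains true over $R$.

Choose $u\in\KK^d$ such that $h_0(\Gamma)$ and the denominators of $\Gamma$ stay nonzero under $x=ru$, $\bar x=r\bar u$. Let $w_j(r)$ be the truncation at order $j$ of the Laurent series $\Gamma(ru)$. The point $p$ lies in the extension of $U'$, and Taylor's formula at $p$ holds over $R$. So there is an integer $b$ such that, for every large $j$, we have $w_j(r)\in S_{r^b}$ for all sufficiently small $r>0$ in $R$. On the other hand $h_1(\Gamma)=0$, so $h_1(w_j(r))<r^{ab}$ for large $j$ and small $r$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:1} and Corollary~\ref{c:type}}
The theorem follows from $\Ad(X)=X_\kappa$ and \eqref{e:Xk}.

A point $p$ has infinite type when $\operatorname{ord}(\vr\circ\gamma)/\operatorname{ord}(\gamma-p)$ is unbounded over nonconstant holomorphic germs $\gamma:(\C,0)\to(\C^n,p)$. This clearly holds on $\mathcal A^1(X)$. Conversely, suppose that the ratio is at least $2(\kappa+1)$ for some $\gamma$, and let $\nu=\operatorname{ord}(\gamma-p)$. For $j\le\kappa$ the ideal $I_j=\{f:\operatorname{ord}(f\circ\gamma)\ge(j+1)\nu\}$ contains $\mm^{j+1}$, and it is null by Remark~\ref{r:facts}(1). The powers $0,\dots,j$ of a coordinate of order $\nu$ along $\gamma$ are independent modulo $I_j$. So the $I_j$ form a null flag for $d=1$, and $p\in\mathcal A^1(X)$. \qed

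\section{A semialgebraic counterexample}\label{s:ex}

We prove Theorem~\ref{t:3}, first for $n=2$ and $d=1$. Let $X$ be the set of $(z,w)\in\C^2$ with $|z|^2+|w|^2\le4$ and
\begin{equation}\label{e:ex}
\bigl(|w|^2(1-\re z)-1\bigr)^4\le(\im z)^2,\qquad\bigl(|w|^2-1\bigr)^4\le\bigl(\im(z\bar w)\bigr)^2.
\end{equation}
It contains the circle $S=\{(0,\mu):|\mu|=1\}$. Fix $p=(0,\mu)\in S$ and put $\lambda=\mu^2$. Call $\lambda$ \emph{Diophantine} if $|\lambda^k-1|\ge ck^{-\tau}$ for some $c,\tau>0$ and all $k\ge1$.

\begin{proposition}\label{p:ex}
If $\lambda$ is a root of unity, then $p\notin\mathcal A^1(X)$. If $\lambda$ is Diophantine, then $p\in\mathcal A^1(X)$.
\end{proposition}

The proof uses the reversible map attached to a pair of totally real surfaces, as in Webster \cite{w2} and Stolovitch \cite{st}. Our map is a polynomial relative of the semistandard map of Greene and Percival \cite{gp}, and it shares the positivity of the recursion for an invariant curve.

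\begin{proof}
The antiholomorphic involutions
\[
\sigma_1(z,w)=\Bigl(\bar z,\frac1{\bar w(1-\bar z)}\Bigr),\qquad\sigma_2(z,w)=\Bigl(\frac{\bar z}{\bar w^2},\frac1{\bar w}\Bigr)
\]
fix $p$ and preserve $\{z=0\}$. Their fixed sets are
\[
M_1=\{z\in\R,\ |w|^2(1-z)=1\},\qquad M_2=\{z/w\in\R,\ |w|=1\},
\]
and $F=\sigma_2\sigma_1$ is given by $F(z,w)=(zw^2(1-z)^2,\,w(1-z))$.

Suppose that a graph $w=f(z)$ through $p$ is $F$-invariant. The induced map on it is $\varphi(z)=z(1-z)^2f(z)^2$, with inverse $z/f(z)^2$. So
\begin{equation}\label{e:fe}
\varphi(z)\,\varphi^{-1}(z)=z^2(1-z)^2.
\end{equation}
Let $q\le\infty$ be the order of $\lambda$. A formal substitution $z=te^{v(t)}$, with $v=\sum_{k\ge1}v_kt^k$, conjugates $\varphi^{\pm1}$ to $\lambda^{\pm1}t(1\pm at^q+O(t^{q+1}))$, or to $\lambda^{\pm1}t$ if $q=\infty$. Take logarithms in \eqref{e:fe}. The terms $\pm at^q$ cancel, and for all integers $1\le k\le q$ we get
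\begin{equation}\label{e:rec}
|\lambda^k-1|^2v_k=\text{the coefficient of $t^k$ in }-2\log(1-te^{v(t)}).
\end{equation}
The right side is a polynomial in $v_1,\dots,v_{k-1}$ with nonnegative coefficients and constant term $2/k$. If $q$ is finite, then $v_k>0$ for $k<q$, and \eqref{e:rec} fails for $k=q$. So there is no invariant graph. If $q=\infty$, then \eqref{e:rec} determines $v$, hence $\varphi$ and $f$. So there is at most one.

Suppose that $X_p$ contains an irreducible curve germ. It is not $\{z=0\}$, so it has an injective parametrization $(t^k,w(t))$. Let $\bar w$ denote the series with conjugate coefficients. Apply the first inequality of \eqref{e:ex} on the lines $\R$ and $e^{i\pi/k}\R$. This gives the identities
\[
w(t)\,\bar w(t)\,(1-t^k)=1=w(t)\,\bar w(e^{-2\pi i/k}t)\,(1-t^k).
\]
So $w$ is a function of $t^k$, and $k=1$. Thus the curve is a graph, and both $z$ and $z/w$ are coordinates on it. By \eqref{e:ex} it meets each $M_j$ in a real arc. It is therefore invariant under $\sigma_1$, $\sigma_2$ and $F$. Hence $\lambda$ is not a root of unity.

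Now let $\lambda$ be Diophantine. The differential of $F$ at $p$ has eigenvalues $\lambda$ and $1$, and $\{z=0\}$ is the eigendirection of $1$. By P\"oschel's theorem \cite{po}, a holomorphic germ with eigenvalues $\lambda$ and $1$, where $\lambda$ is Diophantine, has a smooth invariant complex curve tangent to the eigendirection of $\lambda$. This curve $Y$ is a graph. Each $\sigma_j$ conjugates $F$ to $F^{-1}$, so $\sigma_j(Y)=Y$ by uniqueness.

On $Y$, the map $\sigma_1$ conjugates the coordinate $z$, and $\sigma_2$ conjugates the coordinate $z/w$. So the real axes of these coordinates lie in $M_1$ and $M_2$ respectively. Hence, on $Y$,
\[
|w|^2(1-\re z)-1=O(|\im z|),\qquad|w|^2-1=O(|\im(z\bar w)|),
\]
and \eqref{e:ex} holds on $Y$ near $p$.
\end{proof}

Both kinds of points are dense in $S$. For general $n$ and $d$, take $X\times\overline{\mathbb B}\times\{0\}\subset\C^n$, where $\overline{\mathbb B}$ is the closed unit ball of $\C^{d-1}$. A $d$-dimensional complex germ in this set at $(p,0,0)$ meets $\C^2\times\{0\}$ in dimension at least one. So such a germ exists exactly when $p\in\mathcal A^1(X)$.

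Finally, these sets have the form $\{P_1\le0,\dots,P_s\le0\}$ for real polynomials $P_j$. Such a set is the zero set of $\sum_jh(P_j)$, where $h$ vanishes on $(-\infty,0]$ and is positive elsewhere. The choice $h(r)=r^{k+1}$ for $r>0$ gives a semialgebraic $C^k$ function. If $\RR$ is not polynomially bounded, then the exponential function is definable in $\RR$ \cite{mi1}, and $h(r)=e^{-1/r}$ gives a definable $C^\infty$ function. This proves Theorem~\ref{t:3}. \qed

\end{document}
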